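# Resonant activation in voltage-driven channel gating: when it exists and when noise destroys it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a Langevin model for the red-cell cation channel show resonant activation that fades as the noise grows. We determine when this resonance exists, for a general class of one-dimensional gating landscapes and without a two-state reduction. If opening is registered at a fixed threshold, the mean first passage time has a minimum at a finite driving frequency for every noise intensity and every amplitude. If the threshold follows the barrier top, as in the simulations, the resonance is absent at strong noise. For a small voltage amplitude $a$ it is lost at a critical noise intensity asymptotic to an explicit constant times $a^{2/3}$. We also obtain the exact high-frequency laws in both cases and the depth of the resonance near its disappearance.

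## 1. INTRODUCTION

A voltage-gated ion channel opens when thermal fluctuations carry the protein over a conformational barrier whose height depends on the membrane potential. A periodic voltage therefore competes with the time scales of the gate itself. Motivated by the gating hysteresis of the red-cell cation channel [1], Gudowska-Nowak, Dybiec and Flyvbjerg [2] simulated an overdamped reaction coordinate in a voltage-dependent double well. Along with hysteresis and stochastic resonance they found resonant activation (RA), a minimum of the mean first passage time (MFPT) as a function of the driving frequency. They absorbed trajectories at the moving barrier top. The minimum was visible at noise intensity $\sigma^2=2$ and vanished as $\sigma^2$ increased.

RA was discovered for randomly switching barriers by Doering and Gadoua [3]. Kinetic arguments show that it is typical for high barriers [4], and it has been analyzed in detail for piecewise linear ones [5]. For general randomly fluctuating potentials, Reimann [6] and Iwaniszewski [7] obtained criteria for RA by comparing the slow and fast limits. We follow that strategy in Theorem 1.

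For periodic driving, the weak-noise escape rate is known from the work of Smelyanskiy, Dykman and Golding [8] and of Lehmann, Reimann and Hänggi [9]. Tzou, Xie and Kolokolnikov [10] treated free diffusion to an oscillating trap, to second order in its amplitude at fixed frequency. These results do not decide when RA disappears, because excluding a resonance requires estimates that hold at all frequencies at once.

We prove such estimates here. They show that the loss of RA at strong noise is caused by the motion of the absorbing point, and they locate the loss sharply for weak driving. Section 2 sets up the model. Section 3 treats fixed and moving thresholds at arbitrary amplitude. Section 4 derives the critical noise, and Section 5 summarizes.

## 2. Gating coordinate and passage time

The reaction coordinate obeys

$$dX=b(X,\theta)\,dt+\sqrt{2D}\,dw,\qquad \theta=\varphi+\Omega t,\qquad b(x,\theta)=B(x,\bar V-a\cos\theta),\tag{1}$$

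with $X(0)=x_0$, $a>0$ and $D=\sigma^2/2$. We assume that $\partial_VB>0$, and that $B+Q'(x)$ is smooth and bounded with all its derivatives. Here $Q$ is a confining polynomial of even degree at least four. The model of [2] has this form:

$$B=-W'(x)+\tfrac12\alpha\Delta V\tanh\!\big[\tfrac12\alpha(V-\bar V+\Delta V x)\big],\qquad W\text{ quartic}.\tag{2}$$

The gate opens at the first time $\tau$ at which $X=\beta(\theta)$, where $\beta>x_0$. We consider two thresholds.

- A *fixed* threshold has $\beta$ constant.
- A *moving* threshold is a smooth branch of nondegenerate barrier tops of the instantaneous potential.

The barrier top has voltage derivative $-\partial_VB/\partial_xB<0$. A moving threshold therefore attains its minimum $\beta_-$ only at $\theta=\pi$ and its maximum $\beta_+$ at $\theta=0$. For a fixed threshold put $\beta_\pm=\beta$.

The initial phase is either $\varphi=0$, which is the waveform of [2], or uniformly distributed. Unless stated otherwise, the results hold for both. We write $T(\Omega)=E\tau$.

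Let $\langle\cdot\rangle$ be the average over $\theta$, and put $b_0=\langle b\rangle$ and $\tilde b=b-b_0$. Define

$$L_0=D\partial_x^2+b_0\partial_x,\qquad L_\theta=D\partial_x^2+b\,\partial_x,\qquad \mathcal L=\Omega\partial_\theta+L_\theta .$$

The averaged problem is solved by

$$\rho=e^{\frac1D\int_{x_0}^xb_0},\quad Z(x)=\int_{-\infty}^x\rho,\quad P=\frac{Z}{D\rho},\quad u_0(x)=\int_x^{\beta_-}P,\quad T_\infty=u_0(x_0).\tag{3}$$

Thus $DP'+b_0P=1$ and $L_0u_0=-1$. Its Green function is

$$G(x)=\rho(x)g(x),\qquad g(x)=\frac1D\int_{\max(x,x_0)}^{\beta_-}\rho^{-1}.$$

On a left half-line $b_0$ is positive and decreasing, with $|b_0'|\le Cb_0$. There $P$ is increasing and $P\le1/b_0$. Throughout, $C$ and $c$ are positive constants independent of $\Omega$.

Let $G^-$ be the Green function for the drift $b_0-Ca\le b$ and the threshold $\beta_+$. For $F\ge0$ of polynomial growth, the corresponding static solution with source $F$ is decreasing in $x$. It is therefore a supersolution for $\mathcal L$, and

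$$E\int_0^\tau F(X)\,dt\le\int G^-F\,dx\qquad\text{for all }\Omega.\tag{4}$$

This justifies Dynkin's formula for test functions whose derivatives grow polynomially.

The same comparison bounds the MFPT $u(x,\theta)$ from an arbitrary starting point, uniformly in $x$, $\theta$ and $\Omega$. Hence $\tau$ has uniform exponential tails. Paths depend continuously on $\Omega$ and cross a smooth threshold as soon as they touch it, so $T$ is continuous on $[0,\infty)$.

At $\Omega=0$ the phase is frozen, and the MFPT is

$$\frac1{k(\theta)}=\frac1D\int_{x_0}^{\beta(\theta)}dx\int_{-\infty}^xdy\;e^{-\frac1D\int_y^xb(\cdot,\theta)} .\tag{5}$$

For a uniform phase, Jensen's inequality gives $T(0)\ge T_\infty$. For $\varphi=0$ the same inequality follows from $b(\cdot,0)\le b_0$. We shall see that $T(\Omega)\to T_\infty$ as $\Omega\to\infty$. We therefore say that **RA occurs** if $T(\Omega)<T_\infty$ for some $\Omega$. In that case $T$ has a global minimum at a finite nonzero frequency, below both limiting values.

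Dynkin's formula for $u_0$ gives the exact decomposition

$$T(\Omega)-T_\infty=E\int_{\beta_-}^{X_\tau}P\,dx-J,\qquad J=E\int_0^\tau\tilde bP\,dt .\tag{6}$$

The first term is the delay caused by the motion of the threshold. The term $J$ is the effect of the oscillating force.

To bound $J$, expand $b=\sum_{n\ge0}b_n(x)\cos n\theta$ and put $S=\sum_{n\ge1}n^{-1}b_n\sin n\theta$. Then $\mathcal L(SP)=\Omega\tilde bP+L_\theta(SP)$, where

$$L_\theta(SP)=DS_{xx}P+2S_x(1-b_0P)+bS_xP+S(\tilde bP'-b_0'P).$$

Since $(|b_0|+|b_0'|)P\le C(1+P)$, Dynkin's formula for $SP$ yields

$$|J|\le\frac{Ca}{\Omega}\Big[\sup_{x\le\beta_+}P+\Big(1+\frac aD\Big)E\int_0^\tau\big(1+(1+D)P\big)dt\Big].\tag{7}$$

Here $C$ is independent of $D$, and of $a$ in a bounded range.

## 3. Resonant activation with fixed and moving thresholds

We begin with the fixed threshold, for which the first term in (6) is absent.

**Theorem 1.** *For a fixed threshold and any $D,a>0$, as $\Omega\to\infty$,*

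$$T(\Omega)=T_\infty-\frac{P(\beta)}{\sqrt D\,\Omega^{3/2}}\sum_{n\ge1}\frac{b_n(\beta)^2}{(2n)^{3/2}}+O(\Omega^{-2}).\tag{8}$$

*In particular, RA occurs at every noise intensity and every amplitude.*

*Proof.* The function $L_\theta(SP)$ is odd in $\theta$, so $-L_\theta(SP)$ has a periodic antiderivative $\Phi_2$ of mean zero. Then

$$\mathcal L\big(u_0+SP/\Omega+\Phi_2/\Omega^2\big)=-1+\Omega^{-2}L_\theta\Phi_2 .$$

For both choices of initial phase, $ES(x_0,\varphi)=0$. Dynkin's formula and (4) therefore give

$$T(\Omega)=T_\infty-\Omega^{-1}P(\beta)\,ES(\beta,\theta_\tau)+O(\Omega^{-2}).\tag{9}$$

The exit phase $\theta_\tau$ is governed by a boundary layer, of the kind found in the linear response of integrate-and-fire neurons [11]. Put $y=(\beta-x)\sqrt{\Omega/D}$ and $\nu_n=\sqrt{n/2}$, and let

$$v(y,\theta)=\sum_{n\ge1}\frac{b_n(\beta)}n\,e^{-\nu_ny}\sin(n\theta+\nu_ny).$$

This function solves $v_\theta+v_{yy}=0$ with $v(0,\theta)=S(\beta,\theta)$.

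Let $v_1$ be the bounded periodic solution of $\partial_\theta v_1+\partial_y^2v_1=b(\beta,\theta)v_y$ with $v_1(0,\theta)=0$. Its nonzero Fourier modes and its $y$-derivative are $O(e^{-y/2})$. Its mean satisfies $\partial_y\langle v_1\rangle=\langle\tilde b(\beta,\cdot)v\rangle$. Hence $v_1$ converges exponentially, as $y\to\infty$, to

$$\gamma=\sum_{n\ge1}\frac{b_n(\beta)^2}{2n}\int_0^\infty e^{-\nu_ny}\sin(\nu_ny)\,dy=\sum_{n\ge1}\frac{b_n(\beta)^2}{(2n)^{3/2}} .$$

For $\Psi=v+v_1/\sqrt{D\Omega}$ we have

$$\mathcal L\Psi=\sqrt{\Omega/D}\,\big[b(\beta,\theta)-b(x,\theta)\big]v_y-D^{-1}b\,\partial_yv_1 .$$

This is bounded by a polynomial in $x$ times $(1+y)e^{-y/2}$. Since $G^-$ vanishes linearly at $\beta$, (4) gives $E\int_0^\tau|\mathcal L\Psi|\,dt=O(\Omega^{-1})$. Therefore

$$ES(\beta,\theta_\tau)=\gamma/\sqrt{D\Omega}+O(\Omega^{-1}),$$

and (9) becomes (8). Finally, $\gamma>0$ because $b(\beta,\cdot)$ is not constant. ∎

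No assumption on the height, shape or number of barriers was used. The expansion also holds for every smooth waveform that is even in time.

Any motion of the threshold reverses the sign of the leading correction.

**Theorem 2.** *Let the threshold be moving.*

*(i) For any $D,a>0$, as $\Omega\to\infty$,*

$$T(\Omega)=T_\infty+|\zeta(\tfrac12)|\,P(\beta_-)\sqrt{2D/\Omega}\,\big(1+o(1)\big),\tag{10}$$

*where $\zeta$ is the Riemann zeta function.*

*(ii) There is $D_1$, uniform for bounded admissible $a$, such that $T(\Omega)>T_\infty$ for all $\Omega\ge0$ whenever $D\ge D_1$.*

The constant in (10) is that of the continuity correction for discretely monitored barriers [12–14]. We use the following known fact [12,13]: for a random walk with standard Gaussian steps, the mean overshoot over a level $K$ tends to $|\zeta(\frac12)|/\sqrt{2\pi}$ as $K\to\infty$.

Put $\ell=\sqrt{2D/\Omega}$. In the time $s=\Omega t$, the process $Y=(X-\beta_-)/\ell$ is a standard Brownian motion with added drift $b/(\Omega\ell)$. We call the times at which $\theta\equiv\pi$ *contact times*. At these times the threshold is at $Y=0$.

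*Proof of (i).* We first bound the tail of $Y_\tau$. For large $\Omega$, the drift of $Y$ is at least $-1$ below the threshold, and at most $1$ between $0$ and the threshold.

Start an attempt when $Y$ reaches $0$, and end it at absorption or at the next contact time. An attempt lasts at most $2\pi$. It ends in absorption with probability at least $p=\Pr\{N(0,1)\ge\sqrt{2\pi}\}$. After a failed attempt $Y<0$, and absorption requires a new attempt. Hence

$$\Pr\{Y_\tau\ge h\}\le p^{-1}\Pr\Big\{2\pi+2\max_{[0,2\pi]}|w|\ge h\Big\}.\tag{11}$$

Now restart the process when $Y$ first reaches $-K$. Take any sequence $\Omega\to\infty$ along which the restart phase converges. Then $Y\to-K+w$ locally uniformly, while the rescaled threshold tends to infinity uniformly away from the contact times.

Almost surely, $-K+w$ is nonzero at every contact time. So $Y_\tau$ converges to the first positive value of $-K+w$ at a contact time. By (11), the means converge as well.

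The limit is the overshoot of a Gaussian walk with step variance $2\pi$ and a shorter first step. As $K\to\infty$, its mean tends to $|\zeta(\frac12)|$, uniformly in the length of that first step. Thus $EY_\tau\to|\zeta(\frac12)|$.

By (11), the first term in (6) equals $P(\beta_-)\,\ell\,EY_\tau+O(\ell^2)$. By (7), $J=O(\Omega^{-1})$. ∎

For (ii), and again in Section 4, we need a lower bound on the overshoot.

**Lemma.** *If $\ell\le\beta_--x_0$, and $|b|\le\Omega\ell/(12\pi)$ for $|x-\beta_-|\le2\ell$, then*

$$E(X_\tau-\beta_-)\ge c\min(a,\ell),\tag{12}$$

*with $c$ independent of $a$, $D$ and $\Omega$.*

*Proof.* For $|\theta|\le\pi/2$ we have $\beta-\beta_-\ge ca$. Restart when $Y=-1$, and let $s_1<2\pi$ be the next time at which $\theta\equiv0$. Let $\psi$ equal $-1$ up to $s_1$, rise linearly to $1$ at $s_1+\pi/2$, and equal $1$ afterwards.

By the Cameron–Martin formula, the event $\sup_{[0,3\pi]}|w-1-\psi|\le\frac14$ has probability bounded below uniformly in $s_1$. On this event, the drift bound gives $|Y-\psi|\le\frac12$ until absorption or time $3\pi$.

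Absorption then occurs between $s_1$ and the contact time $s_1+\pi$. The overshoot is at least $ca$ if it occurs before $s_1+\pi/2$, and at least $\ell/2$ otherwise. ∎

*Proof of (ii).* Fix any $D_0>0$ and let $D\ge D_0$. Constants may now depend on $D_0$.

For a large constant $K$, the lemma applies when $\Omega\ge KD$. When $\Omega\le KD$, put $t_1=\pi/(2KD)$. With probability at least $\frac14$, the phase stays in $[-\pi/2,\pi/2]$ until $t_1$. Since $b\ge-C$, absorption occurs by $t_1$ whenever

$$x_0-Ct_1+\sqrt{2D}\,w(t_1)>\beta_+ ,$$

and this event has probability at least $c$. So (12) holds for all $\Omega$.

For $D\ge D_0$, the function $\rho$ is bounded above and below on compact sets, and $c\le Z(\beta_-)\le CD^{1/4}$. Together with the monotonicity of $P$ on a left half-line and with (4), this gives

$$\sup_{x\le\beta_+}P\le C\min_{[\beta_-,\beta_+]}P,\qquad DP(\beta_-)\ge c,\qquad T(\Omega)\le CD^{-3/4}.$$

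Using (7) and the direct bound $|J|\le Ca\,T\sup P$, we obtain

$$E\int_{\beta_-}^{X_\tau}P\ge cP(\beta_-)\min(a,\ell),\qquad |J|\le CP(\beta_-)D^{-3/4}\,a\min(1,\ell^2).\tag{13}$$

Since $a\min(1,\ell^2)\le C\min(a,\ell)$, the right side of (6) is positive for large $D$, at every frequency. ∎

Part (i) also predicts a feature of the resonance curve. Whenever RA occurs with a moving threshold, its minimum is followed at a higher frequency by a local maximum lying above $T_\infty$.

## 4. Kramers regime and the critical noise

We now locate the loss of RA for a weak voltage signal and a moving threshold. Suppose that $B(\cdot,\bar V)$ is positive for $x<x_0$ and negative on $(x_0,x_b)$, with simple zeros at the well bottom $x_0$ and the barrier top $x_b$. Put

$$f=\partial_VB(\cdot,\bar V),\qquad \Gamma=\int_{x_0}^{x_b}f\,dx,\qquad \kappa=\partial_xB(x_b,\bar V),\qquad \mu=f(x_b)\sqrt{\frac2{\pi\kappa}} .$$

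Here $\Gamma$ is the lowering of the barrier per unit voltage. Two dimensionless parameters compete:

$$\eta=a/D,\qquad\lambda=a/\sqrt D .$$

As we shall show, modulating the barrier shortens the MFPT by at most a fraction $\Gamma^2\eta^2/4$ to leading order. Moving the threshold lengthens it by a fraction $\mu\lambda$. The two balance at

$$\boxed{D_c(a)=\Big(\frac{\Gamma^2a}{4\mu}\Big)^{2/3}.}\tag{14}$$

**Theorem 3.** *For each $\varepsilon\in(0,1)$ there are $a_0,D_0>0$ such that the following hold for $a\le a_0$.*

*(i) RA occurs for all $D\le(1-\varepsilon)D_c(a)$.*

*(ii) $T(\Omega)>T_\infty$ for all $\Omega\ge0$ if $(1+\varepsilon)D_c(a)\le D\le D_0$.*

*(iii) For a uniform initial phase, (ii) holds for all $D\ge(1+\varepsilon)D_c(a)$.*

*Moreover, for each $C_0$, as $D\to0$ uniformly in $a\le C_0D^{3/2}$,*

$$\inf_\Omega\frac{T(\Omega)}{T_\infty}=1-\Big(\frac{\Gamma^2\eta^2}4-\mu\lambda\Big)_++o(\lambda).\tag{15}$$

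The proof treats slow, fast and intermediate driving in turn. Constants are now also independent of $a$ and $D$. Let $\Delta$ be the barrier height at $\bar V$, and put $\Omega_0=e^{-\Delta/2D}$.

### 4.1 Slow driving

In this range the usual kinetic description [4] can be justified with an explicit error. Let $A(\theta)$ be the periodic solution of $\Omega A'=kA-1$, with $k$ given by (5):

$$A(\varphi)=\int_0^\infty\exp\Big(-\int_0^tk(\varphi+\Omega s)\,ds\Big)dt .$$

Let $h(x,\theta)$ be $k(\theta)$ times the frozen MFPT from $x$. Then $h=1$ at $x_0$, $h=0$ at the threshold, and $L_\theta h=-k$. Consequently

$$\mathcal L(Ah)=-1+(kA-1)(h-1)+\Omega A\,h_\theta .$$

In this subsection, $\lesssim$ denotes an inequality up to a factor $CD^{-C}e^{Ca/D}$. From (5), both $A$ and $1/k$ equal $e^{\Delta/D}$ up to such factors. Also $|k'|/k\le Ca/D$, so $|kA-1|\lesssim a$.

We have $h-1=-k\int_{x_0}^xP_\theta$, where $P_\theta$ is the frozen analogue of $P$. It satisfies $P_\theta\lesssim P$ and $|\partial_\theta P_\theta|\lesssim aP$. Since $|\int_{x_0}^xP|\lesssim1+P(x)$, it follows that

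$$|h-1|\lesssim e^{-\Delta/D}(1+P),\qquad |h_\theta|\lesssim a\,e^{-\Delta/D}(1+P).$$

By (4), $E\int_0^\tau(1+P)\,dt\lesssim e^{\Delta/D}$. Dynkin's formula therefore gives $|T-EA(\varphi)|\lesssim a(1+\Omega e^{\Delta/D})$. For small $a$ and $D$, this means

$$T(\Omega)=EA(\varphi)\,\big(1+O(ae^{-\Delta/4D})\big),\qquad\Omega\le\Omega_0 .\tag{16}$$

Next, $EA(\varphi)\ge1/\langle k\rangle$. For a uniform phase, dividing the equation for $A$ by $A$ and averaging gives $\langle k\rangle=\langle1/A\rangle\ge1/\langle A\rangle$.

For $\varphi=0$, note that $k$ is even and increasing on $[0,\pi]$. Hence $I(t)=\int_0^t(k-\langle k\rangle)\,ds$ is odd, periodic, and nonpositive on the first half-period. So

$$A(0)\ge\int_0^\infty e^{-\langle k\rangle t}\big(1-I(t)\big)\,dt\ge\frac1{\langle k\rangle},$$

where the last step pairs each time with its mirror image in the same period.

At $\Omega=\Omega_0$ we have $|I|\lesssim ae^{-\Delta/2D}$, for any starting phase. Thus $A=1/\langle k\rangle$ there, up to the relative error in (16).

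It remains to compare $1/\langle k\rangle$ with $T_\infty$. Let $F(v,\beta)$ be the logarithm of the integral (5) at voltage $\bar V+v$ and threshold $\beta$. Take $|v|\le a$ and $|\beta-x_b|\le Ca$. As $a,D\to0$, the integrand concentrates at $(y,x)=(x_0,x_b)$. Differentiation under the integral gives

$$\partial_vF=-\frac{\Gamma+o(1)}D,\qquad\partial_v^2F=o(D^{-2}),\qquad0\le\partial_\beta F\le\frac{C(\sqrt D+a)}D .$$

If also $\lambda\to0$, the half-Gaussian integral at the top gives $\partial_\beta F\sim\sqrt{2\kappa/\pi D}$. Furthermore,

$$\log T_\infty=F(0,\beta_-)+O(a^2/D),\qquad \beta(\theta)-\beta_-=\frac{af(x_b)}\kappa(1+\cos\theta)+O(a^2).$$

If $\eta\to0$, these estimates give

$$\log(kT_\infty)=-\Gamma'\eta\cos\theta-\mu\lambda(1+\cos\theta)+o(\eta^2+\lambda),$$

where $\Gamma'=\Gamma+o(1)$ does not depend on $\theta$. Exponentiating and averaging,

$$\langle k\rangle T_\infty=1+\tfrac14\Gamma^2\eta^2-\mu\lambda+o(\eta^2+\lambda).\tag{17}$$

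If instead $\eta$ stays bounded below, then $\log(kT_\infty)=-\Gamma\eta\cos\theta+o(\eta)$. In that case $\langle k\rangle T_\infty\ge e^{-o(\eta)}I_0(\Gamma\eta)\ge1+c$, where $I_0$ is the modified Bessel function.

By definition, $4\mu\lambda/(\Gamma^2\eta^2)=(D/D_c)^{3/2}$. For $D\le(1-\varepsilon)D_c$, both cases therefore give $\langle k\rangle T_\infty\ge1+c_\varepsilon\min(\eta^2,1)$. In this range $\eta\ge c\sqrt D$, so the error in (16) is negligible. Hence $T(\Omega_0)<T_\infty$, which proves (i).

From now on, assume $a\le C_0D^{3/2}$. Then $\eta\le C_0\sqrt D$ and $\eta^2\le C_0\lambda$. We have shown that

$$T(\Omega)/T_\infty\ge1+\mu\lambda-\tfrac14\Gamma^2\eta^2-o(\lambda)\tag{18}$$

for $\Omega\le\Omega_0$, with equality up to $o(\lambda)$ at $\Omega_0$.

### 4.2 Fast driving

Put $Z_*=Z(\beta_-)$ and $z(x)=Z(x)/Z_*$. Laplace's method gives

$$Z_*\asymp\sqrt D,\qquad Z_*g(x_0)\sim T_\infty,\qquad GP\le CT_\infty z/D .\tag{19}$$

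It also gives $P\le CT_\infty/\sqrt D$ for $x\le\beta_+$, with a matching lower bound within $O(\sqrt D)$ of $x_b$. Since $G^-\le Ce^{C\eta(\beta_+-x)}\rho\,g(x_0)$, (4) gives $E\int_0^\tau(1+P)\,dt\le CT_\infty/D$. So (7) becomes

$$|J|\le CT_\infty\,\eta/\Omega .$$

Let $\Omega\ge K/\sqrt D$. For $|x-\beta_-|\le2\ell$ we have $|b|\le C(\ell+a)$, so the lemma applies. The first term in (6) is therefore at least $cT_\infty\min(\lambda,\Omega^{-1/2})$.

Now $\eta/\Omega\le\lambda/K$, and $\eta/\Omega=o(\Omega^{-1/2})$. Fixing $K$ large, we obtain

$$T(\Omega)>T_\infty\qquad\text{for }\Omega\ge K/\sqrt D .\tag{20}$$

### 4.3 Intermediate driving

We prove (18) for $\Omega_0\le\Omega\le K/\sqrt D$. That the slow limit should be the most favorable one is suggested by the logarithmic susceptibility of [8]. The task here is to prove it with error $o(\lambda)$, uniformly in $\Omega$.

The function $u(x,\theta)$ solves $\mathcal Lu=-1$ and vanishes at the threshold. Write $-u_x=Pr$.

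**Step 1: the gradient.** We claim that

$$|r-1|\le C\eta\,e^{\beta_--x}.\tag{21}$$

Comparison with the static drifts $b_0\pm Ca$ and thresholds $\beta_\mp$ gives $|u-u_0|\le C\eta T_\infty$. Near the top, define for $-3\le\xi\le0$

$$e(\xi,t)=\big[u(\beta(\theta)+\sqrt D\,\xi,\theta)-u_0(\beta_-+\sqrt D\,\xi)\big]/T_\infty .$$

Then $e=O(\eta)$ and $e(0,t)=0$. It solves $e_t+e_{\xi\xi}+c_1e_\xi=c_2$, where $c_1=(b-\Omega\beta')/\sqrt D$ is bounded and $c_2=O(a(1+\Omega)/\sqrt D)=O(\eta)$.

The parabolic boundary estimate [15] states that

$$\sup_{-2\le\xi\le0}|e_\xi|\le C\big(\sup|e|+\sup|c_2|\big),$$

with $C$ depending only on $\sup|c_1|$. This proves (21) for $x\ge\beta_--\sqrt D$.

Further to the left, differentiating $\mathcal Lu=-1$ in $x$ gives

$$\mathcal Mr:=\Omega r_\theta+Dr_{xx}+(\omega+\tilde b)r_x+(\tilde b_x+\tilde bP'/P)\,r=0,\qquad\omega=2/P-b_0 .$$

For $x\le x_0+\sqrt D$, Laplace's method gives $b_0P\le\frac32$ and $P\le C/\sqrt D$. Between $x_0+\sqrt D$ and $\beta_--\sqrt D$ we have $b_0\le-c\sqrt D$. In both regions,

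$$\omega\ge c\sqrt D,\qquad |P'/P|=|1/P-b_0|/D\le\omega/D .$$

The zeroth-order coefficient of $\mathcal M$ is thus at most $C\eta\omega$ in modulus. For a large constant $\Lambda$ and small $D$, the functions $H_\pm=e^{\pm\Lambda\eta(\beta_--x)}$ then satisfy $\mathcal MH_+<0<\mathcal MH_-$.

By interior estimates, $r$ grows at most polynomially as $x\to-\infty$. Apply the maximum principle on $x\le\beta_--\sqrt D$ to

$$\frac{r-(1+C\eta)H_+}{H_+}\qquad\text{and}\qquad\frac{(1-C\eta)H_--r}{H_+}.$$

Both are nonpositive, which proves (21).

**Step 2: the level inside the well.** Let $M(\theta)=Z_*^{-1}\int_{-\infty}^{\beta_-}\rho\,u\,dx$. Integrating the equation for $u$ against $\rho$ and using (21),

$$\Omega M'=r(\beta_-,\theta)-1+\frac1D\int_{-\infty}^{\beta_-}z\,\tilde b\,r\,dx=O(\eta).\tag{22}$$

Integration by parts also gives

$$u(x_0,\theta)-M(\theta)=\int_{x_0}^{\beta_-}(1-z)Pr\,dx-\int_{-\infty}^{x_0}zPr\,dx .$$

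On $[x_0,\beta_-]$ we have $(1-z)P\le C/(\sqrt D+|b_0|)$, whose integral is $O(\log\frac1D)$. By (21), the oscillating part of $u(x_0,\theta)-M(\theta)$ is therefore $O(\eta\log\frac1D)$.

By (22), the oscillating part of $M$ is $O(\eta/\Omega_0)=o(\lambda T_\infty)$. So, for either initial phase,

$$T(\Omega)=\langle u(x_0,\cdot)\rangle+o(\lambda T_\infty).$$

**Step 3: the mean equation.** On $x\le\beta_-$ we have $L_0\langle u\rangle=-1+P\langle\tilde b\,r\rangle$. By (21), the boundary value is

$$\langle u(\beta_-,\cdot)\rangle=P(\beta_-)\langle\beta-\beta_-\rangle(1+o(1))=\mu\lambda T_\infty(1+o(1)).$$

Write $\hat u=\langle ue^{-i\theta}\rangle$, and note that $\tilde b=-af\cos\theta+O(a^2)$. The Green function representation, with (19) and (21), gives

$$T(\Omega)=T_\infty(1+\mu\lambda)-a\,\mathrm{Re}\int_{-\infty}^{\beta_-}Gf\,\hat u'\,dx+o(\lambda T_\infty).\tag{23}$$

By (21), $|\hat u'|\le C\eta Pe^{\beta_--x}$. Since $\int_{-\infty}^{x_0}z\,e^{\beta_--x}dx=O(\sqrt D)$, the region $x<x_0$ contributes only $O(\eta\lambda T_\infty)$ to (23).

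**Step 4: a bound free of $\Omega$.** On $[x_0,\beta_-]$, the function $\chi=\hat u-\hat M$ satisfies

$$(i\Omega+L_0)\chi=-\tfrac a2fP+O(a\eta P)+O(\eta),$$

by (21) and (22). Its boundary values are $\chi(x_0)=O(\eta\log\frac1D)$ and $\chi(\beta_-)=O(\lambda T_\infty)$. Define

$$N(x)=\frac1D\int_x^{\beta_-}\Big(\frac a2f+Ca\eta\Big)+C\eta\,(1-z(x))+C\lambda,$$

$$R(x)=C\eta\log\frac1D+\frac{Z_*}D\int_{x_0}^x\frac N\rho .$$

Then $L_0R=Z_*N'/\rho$. For large $C$, this gives $-L_0R\ge|(i\Omega+L_0)\chi|$, and $R\ge|\chi|$ at both endpoints. In the Feynman–Kac representation of $\chi$, the frequency enters only through the factor $e^{i\Omega t}$, which has modulus one. Hence $|\chi|\le R$ throughout the interval.

On this interval $b_0\le Ca^2$ and $g$ is decreasing. So $(Gf)'\le CG$, and therefore $|(Gf)'|\le-(Gf)'+2CG$. Integrating by parts twice, with $G(\beta_-)=0$, we get

$$\Big|\int_{x_0}^{\beta_-}Gf\chi'\Big|\le\int_{x_0}^{\beta_-}GfR'+2(GfR)(x_0)+2C\int_{x_0}^{\beta_-}GR .\tag{24}$$

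We have $G(x_0)\le CT_\infty/\sqrt D$, $N\le C\eta$ and $\rho(x)\int_{x_0}^x\rho^{-1}\le C\sqrt D$. After multiplication by $a$, the last two terms of (24) are therefore $O(\lambda T_\infty\,\eta\log\frac1D)=o(\lambda T_\infty)$.

For the first term, $GR'=Z_*gN/D\le(1+o(1))T_\infty N/D$ by (19). Also

$$\int_{x_0}^{\beta_-}f(x)\int_x^{\beta_-}f=\tfrac12\Gamma^2+o(1),\qquad\int_{x_0}^{\beta_-}(1-z)=O(\sqrt D).$$

It follows that

$$a\int_{x_0}^{\beta_-}GfR'\le T_\infty\big[\tfrac14\Gamma^2\eta^2+o(\lambda)\big].$$

Inserting this in (23) proves (18) in the intermediate range.

### 4.4 The complete frequency range

For $D\ge(1+\varepsilon)D_c$ we have $\mu\lambda-\Gamma^2\eta^2/4\ge c_\varepsilon\lambda$. So (18) and (20) prove (ii). Together with the equality at $\Omega_0$ and the limit $T\to T_\infty$, they also prove (15).

For (iii), Theorem 2(ii) leaves only the range $D_0\le D\le D_1$. There (13) gives $T>T_\infty$ for all $\Omega$ above some $\Omega_1$ independent of $a$.

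On the remaining compact set of $(D,\Omega)$, the first term in (6) is at least $ca$. As $a\to0$, continuity of paths and uniform integrability of $\tau$ give, uniformly on this set,

$$J/a\to-E\int_0^\tau f(X)P(X)\cos(\varphi+\Omega t)\,dt ,$$

where $X$ and $\tau$ now belong to the undriven problem. They are independent of $\varphi$, so the limit vanishes for a uniform phase. Thus $J=o(a)$, and (6) is positive. This completes the proof of Theorem 3. ∎

For orientation, the parameters of [2] give

$$B=(1-x^2)(25x-0.45)+1.08\tanh\big[0.09(V-\bar V)+1.08x\big].$$

Then $\Gamma\approx0.074$, $f(x_b)\approx0.097$ and $\kappa\approx26$, so $D_c\approx(0.09a)^{2/3}$. The voltage excursions appearing in [2], $a=12$ and $a=36$, give $\sigma_c^2=2D_c\approx2.1$ and $4.4$. This is the scale on which the resonance was seen to fade. These amplitudes are not small, so the agreement is only indicative.

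## 5. Summary

Whether noise destroys resonant activation depends on how the opening event is defined. With a fixed threshold, the MFPT approaches its fast-driving limit from below, as $\Omega^{-3/2}$, and the resonance exists at every noise intensity. With a threshold at the moving barrier top, the MFPT approaches its limit from above, as $\Omega^{-1/2}$, and strong noise removes the resonance. For weak driving and a random initial phase, Theorem 3 decides the question at every noise intensity outside an arbitrarily narrow relative window around $D_c=(\Gamma^2a/4\mu)^{2/3}$.

For the start $\varphi=0$ the same critical law holds, but our argument leaves open a fixed interval $D_0<D<D_1$ far above $D_c$. We have not shown that the minimum is unique, nor excluded shallow local minima lying above $T_\infty$. Hysteresis and stochastic resonance are not treated here.
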